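\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[The lcK cone of a Kato manifold]{The locally conformally K\"ahler cone\\
of a Kato manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lee classes and the twisted cohomology classes of the locally
conformally K\"ahler metrics on Kato manifolds of any dimension. They are the
same as those of the taming locally conformally symplectic forms. On a Kato
surface the Lee classes fill an open half-line, whose endpoint is given by the
attraction rate of the contracting germ.
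\end{abstract}

\maketitle

By a theorem of Brunella \cite{Br2}, a Kato surface $S$ always carries a locally
conformally K\"ahler (lcK) metric. The purpose of this note is to find all the
classes in which such metrics exist.

Let $\gamma$ be the contracting generator of the deck group of the universal
covering $\widetilde S$. We say that a form $\omega$ on $\widetilde S$ has
{\it multiplier} $t>0$ if $\gamma^*\omega=t\omega$. We write $H^2_t(S)$ for the
second cohomology group of the complex of real forms with multiplier $t$. Up to a
conformal factor, an lcK metric on $S$ is a K\"ahler form on $\widetilde S$ which
has a multiplier, and $\log t$ is a linear coordinate for its Lee class in
$H^1(S,\R)\simeq\R$. Let $I(S)$ be the set of multipliers of K\"ahler forms. Let
$T(S)\supset I(S)$ be the set of multipliers of {\it taming} forms, that is, closed
real $2$-forms with positive definite $(1,1)$-part. Finally, let $f$ be the
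contracting germ of $S$, let $\nu(f^M)$ be the vanishing order at $0$ of its
$M$-th iterate, and let
$$\lambda=\lim_{M\to\infty}\nu(f^M)^{1/M}$$
be its asymptotic attraction rate \cite{FJ}.

\begin{theorem}\label{surf}
Let $S$ be a Kato surface. Then
$$I(S)=T(S)=(0,1/\lambda).$$
For $t$ in this interval, a class in $H^2_t(S)$ contains a K\"ahler form if and
only if it is positive on every compact curve of $\widetilde S$. The areas of
$b_2(S)$ compact curves, one in each $\gamma$-orbit, can be prescribed
arbitrarily, and they determine the class.
\end{theorem}

The number $\lambda$ equals $1$ for Enoki surfaces. It is the integer $k\ge2$ of
the normal form of $f$ for intermediate surfaces, and the spectral radius of the
matrix of the monomial germ $f$ for Inoue--Hirzebruch surfaces.

Brunella's construction gives $(0,\varepsilon)\subset I(S)$ for some
$\varepsilon>0$, and he left open whether $I(S)$ is an interval. Further isolated
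values, on special surfaces, come from twistor theory \cite{FP}, and $I(S)$ is
open \cite{AD2}. The closest result to ours is due to Apostolov and Dloussky
\cite{AD3}, and concerns taming forms. They prove that $T(S)=(0,t_0)$, with $t_0=1$
on Enoki surfaces and $t_0<1$ otherwise. They also bound $t_0$ from above by means
of a twisted logarithmic $1$-form, so the obstruction in Theorem \ref{surf} is
essentially theirs, although our proof of it is different. They ask whether
their bound is attained and whether $I(S)=T(S)$. Earlier, Apostolov, Bailey and
Dloussky \cite[\S4]{ABD} had asked whether the twisted class of a taming form on a
Kato surface always contains a K\"ahler form. Theorem \ref{surf} answers these
questions affirmatively.

We deduce it from a statement valid in every dimension. Let $X$ be a Kato
manifold, built from a modification $\hB$ of the ball, which is not assumed to be
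K\"ahler. The groups $H^2_t(X)$ are all isomorphic to $H^2(\hB,\R)$. To a class
$\alpha\in H^2(\hB,\R)$ we attach, in (\ref{tau}) below, a number
$\tau(\alpha)\in[0,1]$ defined by intersection numbers with curves. It is positive
when $\alpha$ is ample.

\begin{theorem}\label{main}
Let $X$ be a Kato manifold of dimension $n\ge2$, let $t>0$ and let
$\alpha\in H^2_t(X)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ contains a K\"ahler form;
\item[(b)] $\alpha$ contains a taming form;
\item[(c)] $\alpha$ is ample on $\hB$ and $t<\tau(\alpha)$.
\end{enumerate}
In particular $I(X)=T(X)$, and this set is either empty or the interval
$(0,\sup\tau(\alpha))$, the supremum being over the ample classes.
\end{theorem}

In higher dimension, the existence of {\it some} lcK metric when $\hB$ is K\"ahler
was obtained by Brunella's method in \cite{IOP} and \cite{IOPR}. The Lee classes
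were known for Vaisman manifolds \cite{Tsu} and for lcK manifolds with potential
\cite{OV}; the manifolds considered here belong to neither class.

\begin{corollary}\label{blow}
If $S'$ is obtained from a Kato surface $S$ by a sequence of blow-ups, then
$I(S')=T(S')=(0,1/\lambda)$.
\end{corollary}

A proof of the Global Spherical Shell conjecture has recently been proposed
\cite{Ope}, \cite{Li}. We do not use it. Granting it, Corollary \ref{blow} and the
known case of Hopf surfaces \cite{AD1} describe the Lee classes of lcK metrics, and
identify them with those of taming forms, on every class VII surface whose minimal
model is not an Inoue--Bombieri surface. In that last case there is only one
taming Lee class \cite{AD2}, and there may be no lcK metric \cite{Bel}.

As in \cite{Br2}, the metric is obtained from a regularized maximum of
potentials. There the glueing is done inside one fundamental domain, which forces
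$t$ to be small. Here we construct a potential with logarithmic poles on a whole
half of the universal covering, and take the maximum of all its translates. This
causes no loss in $t$.

\subsection*{Kato manifolds}

We refer to \cite{Kat}, \cite{Dlo} and \cite{IOPR} for the following construction.
Let $B_r\subset{\mathbb C}^n$ be the open ball of radius $r$, and $B=B_1$. Let
$\pi:\hB\to B$ be a proper modification, with $\hB$ smooth, which is an isomorphism
exactly over the complement of a nonempty finite set $P$. Then $E=\pi^{-1}(P)$ is
a compact hypersurface, with irreducible components $E_k$. Let $\sigma$ be a
holomorphic embedding of a neighbourhood of $\overline B$ into $\hB$, and put
$f=\pi\circ\sigma$. Since $f(\overline B)\subset B$, the map $f$ has a fixed point,
which we move to $0$ by an automorphism of $B$. We fix $r<1$ such that
$$P\cup f(\overline B)\subset B_r,$$
and a smooth function $\chi:B\to[0,1]$ with compact support, equal to $1$ near
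$\overline B_r$. By the Schwarz lemma $|f(z)|\le r|z|$, and by the Cauchy estimates
the iterates of $f$ are uniformly Lipschitz on $B$. The set
$$Z=\{0\}\cup\bigcup_{k\ge0}f^k(P)$$
is a countable compact subset of $B_r$.

Take copies $W_j$, $j\in\Z$, of $W=\hB\setminus\sigma(B)$, and attach the outer
boundary of $W_{j+1}$ to the inner boundary $\sigma(\partial B)$ of $W_j$ by
$\sigma\circ\pi$. This gives a complex manifold $\tX$ with an automorphism $\gamma$
sending $W_j$ to $W_{j+1}$. It is the universal covering of the {\it Kato manifold}
$X=\tX/\langle\gamma\rangle$. On the open set $\tX_j=\bigcup_{k\ge j}W_k$ we have a
holomorphic map
$$z_j:\tX_j\to B,\qquad z_j=f^{k-j}\circ\pi\ \text{ on }W_k .$$
It is an isomorphism over $B\setminus Z$, and $z_j=f\circ z_{j+1}$ on $\tX_{j+1}$.

We shall work with compactifications of finite pieces of $\tX$. Regard $B$ as a
subset of $Y_0=\PP^n$, and set
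$$Y_M=(\PP^n\setminus B)\cup W_0\cup\dots\cup W_{M-1}\cup\sigma_M(B),$$
where $\sigma_M(B)$ is a copy of $\sigma(B)$ filling the hole of $W_{M-1}$. Thus
$Y_{M+1}\to Y_M$ is the modification $\pi$, performed over the ball $\sigma_M(B)$.
The manifold $Y_\infty=(\PP^n\setminus B)\cup\tX_0$ has a holomorphic map $q_M$ to
$Y_M$, equal to $\sigma_M\circ z_M$ on $\tX_M$ and to the identity elsewhere. It is
an isomorphism over $Y_M\setminus\sigma_M(Z)$. Pull-backs by all these maps will be
left implicit. The letter $K$ denotes positive constants, which may change from one
occurrence to the next.

Removing finitely many points from $B$ or $\PP^n$ does not change $H^1$ or $H^2$.
Hence the classes $[E_k]$ form a basis of $H^2(\hB,\R)$, and $H^2(Y_M,\R)$ is
spanned by the hyperplane class $H$ and the exceptional divisors. Since
$H^1(S^{2n-1})=H^2(S^{2n-1})=0$, the Mayer--Vietoris sequence shows that the
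restriction maps
$$H^2_t(X)\longrightarrow H^2(W_0,\R)\longleftarrow H^2(\hB,\R)$$
are isomorphisms. This is the identification used in Theorem \ref{main}.

Write a class $\alpha\in H^2(\hB,\R)$ as $-\sum d_k[E_k]$. A partition of unity
gives a function $g$ on $\hB\setminus E$ which vanishes outside a compact subset of
$\hB$ and is locally of the form
$$g=\sum d_k\log|h_k|^2+\text{(smooth function)},$$
where $h_k$ is an equation of $E_k$. Each $E_k$ has a global equation near
$\sigma(\overline B)$, so we can take the smooth term to be zero there. We normalize
$\ddc=\frac{i}{2\pi}\partial\overline\partial$. By the Poincar\'e--Lelong formula,
$\ddc g$ extends to a smooth form $\theta$ on $\hB$ representing $\alpha$. Its
support is a compact subset of the interior of $W$. Let $\theta_j$ be the copy of
$\theta$ on $W_j$, extended by zero. Then
$$\Theta=\sum_{j\in\Z}t^j\theta_j$$
has multiplier $t$ and represents $\alpha$ in $H^2_t(X)$. Let $g_j$ be equal to $g$
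on $W_j$, to $g\circ\sigma\circ z_{j+1}$ on $\tX_{j+1}$, and to $0$ outside
$\tX_j$. Then $g_j$ is smooth outside $z_j^{-1}(P)$, where
\begin{equation}\label{gj}
\ddc g_j=\theta_j .
\end{equation}

For $0\le j<M$ the form $\theta_j$ also defines a class $\alpha_j\in H^2(Y_M,\R)$,
which is a combination of exceptional divisors. Put
$$\beta_M(t)=\alpha_0+t\alpha_1+\dots+t^{M-1}\alpha_{M-1}.$$
A curve in $Y_M$ is {\it vertical} if its image in $\PP^n$ is a point. A class on
$Y_M$ is {\it relatively nef} if it is nonnegative on the vertical curves. It is
{\it relatively ample} if it becomes a K\"ahler class after adding a large multiple
of $H$. In that case $Y_M$ is projective, and its K\"ahler classes are its ample
real divisor classes. By Kleiman's criterion \cite[Theorem 1.44]{KM}, the sum of a
relatively ample class and a relatively nef class is relatively ample. We call
$\alpha$ {\it ample} if $\alpha_0$ is relatively ample on $Y_1$, and we define
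\begin{equation}\label{tau}
\tau(\alpha)=\sup\{t\in(0,1):\ \beta_M(t)\text{ is relatively nef for all }M\ge1\},
\end{equation}
with $\sup\emptyset=0$.

\subsection*{K\"ahler metrics on $Y_M$}

In this section and the next two we assume that $\alpha$ is ample, and we prove
that (c) implies (a). Fix a K\"ahler form $\kappa$ on $Y_1$ whose class is
$\alpha_0$ plus a multiple of $H$.

\begin{lemma}\label{ample}
We have $\tau(\alpha)>0$. If $0<t<\tau(\alpha)$, there is $\varepsilon>0$ such that
$\beta_M(t)-\varepsilon\alpha_0$ is relatively ample on $Y_M$ for every $M\ge2$.
\end{lemma}

\begin{proof}
By the $\ddc$-lemma on $Y_1$, we have $\kappa=\theta+\ddc u$ on $\hB$, with $u$
smooth up to the boundary. The form $\kappa'=\theta+\ddc((\chi\circ\pi)u)$ has
compact support in $\hB$ and equals $\kappa$ on $\pi^{-1}(B_r)$. If $\mu$ is the
Euclidean K\"ahler form on $B$, there is therefore $K>1$ with
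$$\kappa'\ge\kappa-K\pi^*\mu,\qquad\sigma^*\kappa\ge K^{-1}\mu .$$
Let $\kappa'_j,\kappa_j,\mu_j$ be the copies of $\kappa',\kappa,\pi^*\mu$ on
$W_j\cup\sigma_{j+1}(B)\simeq\hB$, extended by zero to $Y_{j+1}$. The form
$\kappa'_j$ is smooth and represents $\alpha_j$. At every point we have
$\kappa'_j\ge\kappa_j-K\mu_j$ and $\kappa_j\ge K^{-1}\mu_{j+1}$. For $t\le K^{-2}$
this gives $\sum_{j<M}t^j\kappa'_j\ge-K\mu_0$ on $Y_M$. Since $\mu_0$ vanishes on
vertical curves, $\tau(\alpha)\ge K^{-2}$.

The inequality $\kappa'_M\ge\kappa_M-K\mu_M$ also shows that $\kappa'_M$ plus a
large multiple of a K\"ahler form of $Y_M$ is a K\"ahler form on $Y_{M+1}$. So if
$\beta$ is relatively ample on $Y_M$, then $\alpha_M+A\beta$ is relatively ample on
$Y_{M+1}$ for large $A$.

Now let $t<\tau(\alpha)$, and choose $t'\in(t,1)$ such that all the classes
$\beta_k(t')$ are relatively nef. We claim that
$\beta=\sum_{k=1}^Mw_k\beta_k(t')$ is relatively ample on $Y_M$ whenever all the
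$w_k$ are positive. This is clear for $M=1$. If it holds for $M$, then
$$\beta_{M+1}(t')+A\beta=\beta_M(t')+\big((t')^M\alpha_M+A\beta\big)$$
is relatively ample on $Y_{M+1}$ for large $A$. Given $w>0$, take also $A>1/w$. Then
$$\beta+w\beta_{M+1}(t')=A^{-1}\big(\beta_{M+1}(t')+A\beta\big)
+(w-A^{-1})\beta_{M+1}(t')$$
is relatively ample, and the claim follows by induction. With $s=t/t'<1$, summation
by parts gives
$$\beta_M(t)=(1-s)\sum_{k=1}^{M-1}s^{k-1}\beta_k(t')+s^{M-1}\beta_M(t').$$
As $\beta_1(t')=\alpha_0$, we can take $\varepsilon=(1-s)/2$.
\end{proof}

Fix $t<\tau(\alpha)$, and $\varepsilon$ as in the lemma. Note that $t<1$. The
$\ddc$-lemma on $Y_M$ gives, for each $M\ge2$, a bounded smooth function $u_M$ on
the preimage of $B$ in $Y_M$ such that
\begin{equation}\label{uM}
\sum_{j=0}^{M-1}t^j\theta_j+\ddc u_M-\varepsilon\kappa>0 .
\end{equation}
It matters that $\varepsilon$ is independent of $M$. No uniform estimate on $u_M$
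will be needed.

\subsection*{A singular metric on $\tX_0$}

We use the margin $\varepsilon\kappa$ to absorb the terms of $\Theta$ with $j\ge M$,
and to make the potential tend to $-\infty$.

\begin{lemma}\label{pot}
There is a continuous function $\varphi:\tX_0\to[-\infty,+\infty)$, bounded from
above, such that:
\begin{enumerate}
\item the open set $U=\{\varphi>-\infty\}$ contains $W_0$;
\item $\varphi$ is smooth on $U$, and $\Theta+\ddc\varphi>0$ there;
\item $\sup_{\tX_k}\varphi\to-\infty$ as $k\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in B_r$ define $\ell_a\le0$ on $\tX_0$ by
$$\ell_a=\chi(z_1)\log\frac{|z_1-a|^2}{4}\ \text{ on }\tX_1,\qquad
\ell_a=0\ \text{ on }W_0.$$
This function comes from $Y_1$. It is plurisubharmonic where $\chi$ is locally equal
to $1$, and elsewhere $|z_1-a|$ is bounded from below. So there is $K_0$,
independent of $a$, such that
\begin{equation}\label{ell}
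\ddc\ell_a\ge-K_0\kappa\quad\text{outside }z_1^{-1}(a).
\end{equation}

Fix $m>0$ larger than all the $d_k$. For $p\in P$, the components of $\pi-p$ vanish
on the hypersurface $\pi^{-1}(p)$. Therefore
$$g\ge m\sum_{p\in P}\log|\pi-p|^2-K\quad\text{on }\hB\setminus E.$$
For $j\ge2$ put $\psi_j=\sum_{p\in P}\ell_{f^{j-1}(p)}$. On $\tX_j$ we have
$\chi(z_1)=1$ and
$$|z_1-f^{j-1}(p)|=|f^{j-1}(z_j)-f^{j-1}(p)|\le K|z_j-p|,$$
with $K$ independent of $j$. Outside $\tX_j$ we have $g_j=0$ and $\psi_j\le0$.
Hence, away from the poles,
\begin{equation}\label{dom}
m\psi_j-g_j\le K\quad\text{on }\tX_0,
\end{equation}
again with $K$ independent of $j$.

Choose $\delta>0$ and $M\ge2$ such that
\begin{equation}\label{choice}
K_0\Big(\delta+(m+1)\,\#P\sum_{j\ge M}t^j\Big)\le\varepsilon .
\end{equation}
The compact set $f^{M-1}(Z)$ consists of $0$ and of the points $f^{j-1}(p)$ with
$j\ge M$ and $p\in P$. Let $U=\tX_0\setminus z_1^{-1}(f^{M-1}(Z))$. It is open and
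contains $W_0$. Define
$$\varphi=u_M+\delta\ell_0+\sum_{j\ge M}t^j\big((m+1)\psi_j-g_j\big)
\quad\text{on }U,$$
and $\varphi=-\infty$ outside $U$. The poles of all the terms lie outside $U$. On a
compact subset of $U$ only finitely many $g_j$ are nonzero, and the $\psi_j$ are
uniformly bounded in every $C^k$ norm. So $\varphi$ is smooth on $U$. By
(\ref{gj}), (\ref{ell}) and (\ref{choice}),
$$\Theta+\ddc\varphi\ge\sum_{j=0}^{M-1}t^j\theta_j+\ddc u_M-\varepsilon\kappa
\quad\text{on }U.$$
The set $q_M(U)$ misses $\sigma_M(Z)$, so $q_M$ is an open embedding on $U$. Thus the
right-hand side is positive definite by (\ref{uM}).

Finally, (\ref{dom}) gives
$$\varphi\le K+\delta\ell_0+\sum_{j\ge M}t^j\psi_j .$$
All the functions $\ell_a$ occurring here are nonpositive, and at each point of
$\tX_0\setminus U$ one of them tends to $-\infty$. Hence $\varphi$ is continuous and
bounded from above. On $\tX_k$ we have $|z_1|\le r^{k-1}$, so the term
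$\delta\ell_0$ yields the third property.
\end{proof}

\subsection*{Glueing all the translates}

Let $\Sigma\subset W_0$ be the inner boundary of $W_0$. It is compact and $\varphi$
is finite on it. Since $t<1$, we can add a large constant to $\varphi$ so that
\begin{equation}\label{const}
t\,(\sup\varphi+1)<\min_\Sigma\varphi-1 .
\end{equation}
For $j\in\Z$ put $\varphi_j=t^j\,\varphi\circ\gamma^{-j}$ on $\tX_j$, and
$\varphi_j=-\infty$ outside $\tX_j$. Then $\varphi_j\circ\gamma=t\varphi_{j-1}$, and
on $\gamma^j(U)$ we have
\begin{equation}\label{pos}
\Theta+\ddc\varphi_j=t^j(\gamma^{-j})^*(\Theta+\ddc\varphi)>0 .
\end{equation}

Let $x\in W_k$, so that $\varphi_k$ is smooth near $x$. We claim that there are a
neighbourhood $V$ of $x$ and a finite set $J\ni k$ such that $\varphi_j$ is smooth
on $V$ for $j\in J$, and
\begin{equation}\label{inactive}
\varphi_j+t^j<\varphi_k-t^k\quad\text{on }V,\text{ for all }j\notin J.
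\end{equation}
Start with $V\subset W_k\cup W_{k+1}$ on which $\varphi_k$ is smooth and bounded.
For $j\ge k+2$ we have $\varphi_j=-\infty$ on $V$. For $j<k$,
$$\varphi_j+t^j\le t^j\Big(\sup_{\tX_{k-j}}\varphi+1\Big)\quad\text{on }V,$$
and this tends to $-\infty$ as $j\to-\infty$, by Lemma \ref{pot}. So only finitely
many indices remain, and we may shrink $V$ for each of them. If $j<k$, then
$\varphi_j$ is either smooth near $x$, and we put $j$ in $J$, or tends to $-\infty$
at $x$, and (\ref{inactive}) holds near $x$. If $j=k+1$ and $x$ is interior to
$W_k$, then $\varphi_j=-\infty$ near $x$. If $j=k+1$ and $x\in\gamma^k(\Sigma)$,
then (\ref{inactive}) holds near $x$ by (\ref{const}). This proves the claim.

We now take a regularized maximum \cite[I.5.18]{Dem}. Fix a smooth probability
density $\rho$ supported in $[-1,1]$. For a finite set $J\subset\Z$ let
$$F_J\big((y_j)_{j\in J}\big)=\int_{\R^J}\max_{j\in J}\,(y_j+t^j\xi_j)
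\prod_{j\in J}\rho(\xi_j)\,{\rm d}\xi_j .$$
On $\R^J$ this function is smooth and convex, and its first partial derivatives are
nonnegative with sum $1$. With $V$ and $J$ as in the claim, (\ref{inactive}) shows
that $F_J((\varphi_j)_{j\in J})$ does not change on $V$ when $J$ is enlarged. These
local functions therefore define a smooth function $\Phi$ on $\tX$. Shifting the
indices by one gives $\Phi\circ\gamma=t\Phi$. By convexity and (\ref{pos}),
$$\Theta+\ddc\Phi\ \ge\ \sum_{j\in J}\frac{\partial F_J}{\partial y_j}\,
(\Theta+\ddc\varphi_j)\ >\ 0\quad\text{on }V.$$
So $\Theta+\ddc\Phi$ is a K\"ahler form with multiplier $t$ in the class $\alpha$.
We have proved that (c) implies (a).

\subsection*{Taming forms}

Clearly (a) implies (b). To finish the proof of Theorem \ref{main}, let $t>0$ and
$\alpha$ be arbitrary, and suppose that $\omega=\Theta+{\rm d}\eta$ is taming, where
$\eta$ has multiplier $t$. Let $\omega_{FS}$ be the Fubini--Study form in the class
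$H$, and consider on $Y_\infty$ the closed form
$$\Omega=A\omega_{FS}+\sum_{j\ge0}t^j\theta_j+{\rm d}\big(\chi(z_0)\eta\big).$$
Over $B_r$ it equals $A\omega_{FS}+\omega$. The rest of $Y_\infty$ is compact, and
$\omega_{FS}$ is positive definite there. So we can fix $A>0$ such that $\Omega$ is
taming.

\begin{lemma}\label{tame}
For every $M\ge1$ the manifold $Y_M$ is projective, and the class
$L_M=AH+\beta_M(t)$ is ample.
\end{lemma}

\begin{proof}
Through $q_M$ we regard $\Omega$ as a form on $Y_M\setminus\sigma_M(Z)$. It
represents the restriction of $L_M$. Indeed, on this open set
$\sum_{j\ge M}t^j\theta_j=\ddc\sum_{j\ge M}t^jg_j$ by (\ref{gj}), the sums being
locally finite.

For small $v\in{\mathbb C}^n$, let $\Psi_v$ be the diffeomorphism of $Y_M$ given by
$z\mapsto z+\chi(z)v$ in the chart $\sigma_M$, and by the identity elsewhere. It is
isotopic to the identity. The form $\Psi_v^*\Omega$ is defined outside
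$\sigma_M(Z-v)$, and it converges uniformly to $\Omega$ on the compact set
$Y_M\setminus\sigma_M(B_r)$ as $v\to0$. On $\sigma_M(B_r)$ the map $\Psi_v$ is
holomorphic. Hence $\Psi_v^*\Omega$ is taming for small $v$.

Let $C\subset Y_M$ be an irreducible curve. Since $Z$ is countable and $n\ge2$, the
curve $C$ misses $\sigma_M(Z-v)$ for almost every $v$. For such $v$ we have
$L_M\cdot C=\int_C\Psi_v^*\Omega$. Fix a Hermitian form $h$ on $Y_M$. Discarding the
part of the integral over $\sigma_M(B_r)$ and letting $v\to0$, we get
$$L_M\cdot C\ \ge\int_{C\setminus\sigma_M(B_r)}\Omega
\ \ge\ K^{-1}\int_{C\setminus\sigma_M(B_r)}h,$$
with $K$ independent of $C$. For large $R$, the form $h-R\,\ddc(\chi(z)|z|^2)$ is
negative on $\sigma_M(B_r)$, and it has the same integral as $h$ on $C$. So
$\int_Ch\le K\int_{C\setminus\sigma_M(B_r)}h$. Altogether, there is $c>0$ such that
$$L_M\cdot C\ge c\int_Ch\quad\text{for all curves }C.$$

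The same inequality, with $c/2$, holds for all classes near $L_M$. By Lelong's
inequality, $\int_Ch\ge K^{-1}{\rm mult}_xC$ for all $C$ and all $x\in C$.
Seshadri's criterion says that a line bundle whose degree on curves is bounded below
by a fixed positive multiple of their multiplicities is ample. It holds on proper
algebraic spaces \cite[\S1]{Kol}, hence on the Moishezon manifold $Y_M$. Since
$H^2(Y_M,\R)$ is spanned by divisors, all rational classes near $L_M$ are ample, and
$L_M$ is a convex combination of them.
\end{proof}

Thus $\alpha$ is ample and all the $\beta_M(t)$ are relatively nef. Next we show that
$t<1$. By the negativity lemma \cite[Lemma 3.39]{KM}, an exceptional divisor whose
opposite is relatively nef is effective. So the $d_k$ are nonnegative, and they are
not all zero because $\alpha$ is ample. It follows that
$$\alpha_0^n=-\sum d_k\,L_1^{n-1}\cdot E_k<0 .$$
The forms $\theta_j$ have disjoint supports, and $H\cdot\alpha_j=0$. Therefore
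$$0<L_M^n=A^n+\alpha_0^n\sum_{j=0}^{M-1}t^{nj}$$
for every $M$. This forces $t<1$, and hence $t\le\tau(\alpha)$.

Finally, let $\zeta$ be a smooth function on $\tX$ with $\zeta\circ\gamma=\zeta+1$.
The closed form
$$\sum_{j\in\Z}(t')^j\theta_j+{\rm d}\big((t'/t)^\zeta\,\eta\big)$$
has multiplier $t'$ and class $\alpha$. As $t'\to t$ it tends to $\omega$ uniformly
on a fundamental domain, so it is taming for some $t'>t$. What we have just proved
then gives $t<t'\le\tau(\alpha)$. Thus (b) implies (c), and Theorem \ref{main} is
proved.

\subsection*{Kato surfaces}

Let now $S$ be a Kato surface and $b=b_2(S)$. Here $P=\{0\}$, and $Y_M$ is obtained
from $\PP^2$ by blowing up infinitely near points $O_0=0,O_1,\dots,O_{Mb-1}$. Each
$O_{i+1}$ lies on the curve $C_i$ created by blowing up $O_i$, and
$O_{Mb}=\sigma_M(0)$. We keep the name $C_i$ for the strict transforms of this
curve, and write $e_i$ for its total transform. Write $j\succ i$ if $j>i$ and
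$O_j\in C_i$. On $Y_M$ we have
$$C_i=e_i-\sum_{j\succ i,\ j<Mb}e_j,\qquad e_i\cdot e_j=-\delta_{ij}.$$
The relation $\succ$ is invariant under translation by $b$. For each $i$ there are
only finitely many $j\succ i$. Otherwise, for large $j$, the point $O_j$ would lie on
the three curves $C_i$, $C_{i+b}$ and $C_{j-1}$ of a normal crossing divisor. So each
$C_i$ gives a compact curve in $\widetilde S$, and $\gamma(C_i)=C_{i+b}$. Up to the
action of $\gamma$ there are no others, because an irreducible compact curve is
contracted by some $z_j$.

Write $\alpha=-\sum_{i<b}a_ie_i$, and extend the sequence by $a_{i+b}=ta_i$. Then
$\beta_M(t)=-\sum_{i<Mb}a_ie_i$, and the integral of $\Theta$ on
$C_i\subset\widetilde S$ is
\begin{equation}\label{area}
v_i=a_i-\sum_{j\succ i}a_j .
\end{equation}
Let $m_{i,N}$ be the coefficient of $C_N$ in $e_i$; it is $0$ for $N<i$. Then
\begin{equation}\label{prox}
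m_{i,N}-\sum_{j\succ i}m_{j,N}=\delta_{iN},\qquad m_{i+b,N+b}=m_{i,N}.
\end{equation}
Since $O_{i+1}\in C_i$ for all $i$, we have $0\le m_{i,N}\le m_{0,N}\le m_{0,N+1}$.
The number $m_{0,N}$ is the vanishing order along $C_N$ of the maximal ideal of
$O_0$. In the chart $\sigma_M$ the map $Y_M\to\PP^2$ is $f^M$, and so
$$m_{0,Mb}=\nu(f^M).$$
Note also that $\nu(f^M)\le\lambda^M$, because $\nu(f^{M+M'})\ge\nu(f^M)\nu(f^{M'})$.

\begin{proof}[Proof of Theorem \ref{surf}]
Suppose that $\alpha$ is ample and that all the $\beta_M(t)$ are relatively nef. The
divisor $e_0-\nu(f^M)e_{Mb}$ on $Y_{M+1}$ is effective and vertical. Intersecting it
with $\beta_{M+1}(t)$ gives
$$a_0\ge\nu(f^M)\,t^Ma_0 .$$
As $a_0=\alpha_0\cdot e_0>0$, we get $t\le1/\lambda$. Hence
$\tau(\alpha)\le1/\lambda$, and $T(S)\subset(0,1/\lambda)$ by Theorem \ref{main}.

Conversely, let $t<1/\lambda$. Take any real numbers $v_0,\dots,v_{b-1}$, extend them
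by $v_{i+b}=tv_i$, and put
$$a_i=\sum_{N\ge i}m_{i,N}\,v_N .$$
The series converges absolutely, because $m_{i,N}\le\lambda^M$ for $N\le Mb$. By
(\ref{prox}), these numbers satisfy $a_{i+b}=ta_i$ and (\ref{area}). So the linear
map $\alpha\mapsto(v_0,\dots,v_{b-1})$ from $H^2_t(S)\simeq\R^b$ to $\R^b$ is onto,
hence bijective.

If the $v_i$ are positive, the formula shows that the $a_i$ are positive too. For
fixed $\alpha$, the positivity of all the $a_i$ and $v_i$ amounts to finitely many
strict polynomial inequalities in $t$. It therefore persists when $t$ is replaced by
some $t'\in(t,1)$. For this $t'$, and $i<Mb$, we have on $Y_M$
$$\beta_M(t')\cdot C_i=a_i-\sum_{j\succ i,\ j<Mb}a_j\ge v_i>0 .$$
These $C_i$ are all the vertical curves of $Y_M$. So $\alpha$ is ample, by the case
$M=1$, and $t<t'\le\tau(\alpha)$. By Theorem \ref{main}, the class $\alpha$ contains
a K\"ahler form with multiplier $t$. The positivity of the $v_i$ is of course also
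necessary.
\end{proof}

The values of $\lambda$ announced above can be read from the normal forms of $f$
\cite{Dlo}, \cite{Fav}. For an Enoki surface, the second component of $f(z,w)$ is a
nonzero multiple of $w$, so $\nu(f^M)=1$. For an intermediate surface,
$f(z,w)=(czw^s+Q(w),w^k)$ with $s\ge1$ and $Q(0)=0$, so
$k^{M-1}\le\nu(f^M)\le k^M$. For an Inoue--Hirzebruch surface, $f$ is monomial with a
primitive matrix of exponents, and the Perron--Frobenius theorem applies.

\begin{proof}[Proof of Corollary \ref{blow}]
Blowing up a point preserves the existence of an lcK metric with a given Lee class
\cite{Tri}, \cite{Vul}. So $(0,1/\lambda)\subset I(S')$. After slightly shrinking the
ball, we may assume that $S'\to S$ is an isomorphism over the image of $\partial W$.
Then $S'$ is the Kato manifold attached to an iterated blow-up $\hB'$ of $\hB$ and to
the same $\sigma$, and there are birational morphisms $Y'_M\to Y_M$. Let $\alpha'$ be
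ample on $\hB'$, with direct image $\alpha$ on $\hB$. The direct image of
$\beta'_M(t)$ is $\beta_M(t)$. On surfaces, direct images preserve relative nefness
and relative ampleness, by the projection formula. Hence
$\tau(\alpha')\le\tau(\alpha)\le1/\lambda$, and $T(S')\subset(0,1/\lambda)$ by Theorem
\ref{main}.
\end{proof}

\subsection*{Remark}

Consider bi-Hermitian structures $(J_+,J_-)$ on a Kato surface $S$ such that $J_+$ is
the given complex structure, $J_-\ne J_+$ at every point, and $J_-\not\equiv-J_+$.
Let ${\mathcal L}_a$ be the flat line bundle attached in \cite{ABD} to
$a\in H^1(S,\R)$. By \cite[\S2]{ABD}, such a structure gives, for some $a$, a nonzero
section of $K_S^{-1}\otimes{\mathcal L}_a$ and a taming form with Lee class $a$.
Conversely, by \cite[Theorem 1.1]{ABD} and its proof, a nonzero section and an lcK
metric with Lee class $a$ give such a structure. Since $I(S)=T(S)$, the
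correspondence conjectured in \cite{ABD} holds on Kato surfaces. Explicitly, such a
structure exists if and only if $H^0(S,K_S^{-1}\otimes{\mathcal L}_a)\ne0$ for some
class $a$ whose multiplier lies in $(0,1/\lambda)$.

\subsection*{Remark}

One should not expect a formula as simple as that of Theorem \ref{surf} in dimension
three, because Seshadri constants of the plane occur as endpoints of $I(X)$. Blow up
$0\in{\mathbb C}^3$, with exceptional divisor $E_0\simeq\PP^2$. Take a smooth germ of
curve $\Gamma\subset E_0$, and blow up its first $N\ge2$ infinitely near points,
creating $E_1,\dots,E_N$. Choose $\sigma(0)$ on $E_N$ and on no other $E_i$. After a
rotation of $\sigma$, the next centre in the tower is not on the strict transform of
$E_N$. Write $\alpha=-\sum_{i=0}^Na_ie_i$ as before. Let $l$ and
$\epsilon_1,\dots,\epsilon_N$ be the classes of a line and of the total exceptional
curves on the blown-up plane $E_0$. Restricting to each exceptional divisor, we see
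that all the $\beta_M(t)$ are relatively nef exactly when
$$a_0l-\sum_{i=1}^Na_i\epsilon_i\ \text{ is nef}\qquad\text{and}\qquad
a_1\ge\dots\ge a_N\ge ta_0\ge0 .$$
So $\tau(\alpha)=a_N/a_0$ for ample $\alpha$. Lowering $a_1,\dots,a_{N-1}$ to $a_N$
preserves these conditions, and relatively nef classes on $Y_1$ are limits of
relatively ample ones. By Theorem \ref{main}, the endpoint of $I(X)$ is therefore
$$\sup\{s:\ l-s(\epsilon_1+\dots+\epsilon_N)\text{ is nef}\}.$$
For example, let $N=5$ and let $\Gamma$ lie on a smooth conic, with strict transform
$\widetilde\Gamma$. The class $5l-2\sum\epsilon_i=l+2\widetilde\Gamma$ vanishes on
$\widetilde\Gamma$ and is nonnegative on all other curves. Hence $I(X)=(0,2/5)$.

\end{document}
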